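# A short proof of the mean field limit for rank-based diffusions with common noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shkolnikov and Yeung proved that the empirical distribution function of a rank-based particle system with rank-dependent common noise converges to the unique solution of a quasilinear stochastic PDE. Their proof passes through the theory of pathwise entropy solutions. We deduce their theorem from one elementary energy estimate for the primitive of the difference of two approximate solutions. The estimate gives uniqueness and shows that the particle systems form a Cauchy sequence. It also removes the smoothness assumptions on the coefficients and yields a rate of convergence.

## 1. The result

Fix $T>0$ and functions $b,\sigma,\gamma:[0,1]\to\mathbb R$. Write $F_\mu$ for the cumulative distribution function (CDF) of a probability measure $\mu$. For $t\in[0,T]$, consider the system

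$$
dX^{n,i}_t=b(r^{n,i}_t)\,dt+\sigma(r^{n,i}_t)\,dB^{n,i}_t+\gamma(r^{n,i}_t)\,dW^n_t,\qquad 1\le i\le n, \tag{1}
$$

where $(W^n,B^{n,1},\dots,B^{n,n})$ is a standard Brownian motion and

$$
\nu^n_t=\frac1n\sum_{i=1}^n\delta_{X^{n,i}_t},\qquad u^n_t=F_{\nu^n_t},\qquad r^{n,i}_t=u^n_t(X^{n,i}_t).
$$

Let $\mathcal P_1$ be the space of probability measures on $\mathbb R$ with finite first moment. It is complete and separable for the Wasserstein distance $\mathcal W_1(\mu,\mu')=\|F_\mu-F_{\mu'}\|_{L^1}$. We assume:

**(H1)** $b,\sigma,\gamma$ are Riemann integrable, in particular bounded, and $\kappa:=\inf\sigma^2>0$.

**(H2)** $\mathcal W_1(\nu^n_0,\nu^0)\to0$ in probability for some deterministic $\nu^0\in\mathcal P_1$.

Put $a=(\sigma^2+\gamma^2)/2$. Let $A,\mathfrak B,G$ be the primitives of $a,b,\gamma$ that vanish at $0$. The limit equation is

$$
du=\big(\partial_x^2A(u)-\partial_x\mathfrak B(u)\big)\,dt-\partial_xG(u)\,dW. \tag{2}
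$$

Let $\mathcal U=\{v\in L^\infty(\mathbb R):0\le v\le1\}$, with its compact metrizable weak-$*$ topology. We use the representative $\limsup_k k\int_x^{x+1/k}v$, which is jointly Borel in $(v,x)$ and equals $v(x)$ when $v$ is a CDF. Write $\langle h,f\rangle=\int hf\,dx$.

A *solution* of (2) is a continuous adapted $\mathcal U$-valued process $u$, on a filtered probability space with a Brownian motion $W$, such that

$$
d\langle u_t,f\rangle=\big(\langle A(u_t),f''\rangle+\langle\mathfrak B(u_t),f'\rangle\big)\,dt+\langle G(u_t),f'\rangle\,dW_t
\qquad\text{for all }f\in C_c^\infty(\mathbb R). \tag{3}
$$

**Theorem 1.** *Assume (H1) and (H2).*

*(a) For each $n$ and each initial law, (1) has a weak solution, which is unique in law.*

*(b) Pathwise uniqueness holds for (2): two solutions with the same filtration, Brownian motion and initial value are indistinguishable. Solutions with the same deterministic initial value have the same law.*

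*(c) The processes $\nu^n$ converge in distribution in $C([0,T];\mathcal P_1)$ to a process $\nu$ such that $u_t=F_{\nu_t}$ solves (2) with $u_0=F_{\nu^0}$.*

### Previous work

For $\gamma=0$, see Jourdain [J] and Jourdain–Reygner [JR], who also allow degenerate $\sigma$. Kolli–Shkolnikov [KSh] obtained quantitative estimates and fluctuations in that case. Kolli–Sarantsev [KSa] treated a common noise that acts equally on all particles and can be removed by a translation.

For rank-dependent common noise, Theorem 1 is the main result of Shkolnikov and Yeung [SY, Theorem 1.4]. They assume that $b,\gamma\in C^1$, that $\gamma>0$, and that $\sigma$ is continuous and positive. These conditions imply (H1). Their proof, the only one I know of, has five stages:

1. Tightness, identification of limit points through a martingale problem, and martingale representation.
2. The regularity $\partial_xu\in L^2$.
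3. A proof that every solution is a pathwise entropy solution in the kinetic formulation.
4. An extension of the uniqueness proof of Gess–Souganidis [GS] to non-integrable solutions with drift.
5. A Yamada–Watanabe argument.

### What is new

We replace the first four stages by one stability estimate (Lemma 2) and a Cauchy argument. The estimate applies directly to distributional solutions and to empirical CDFs. It rests on the following consequence of the Cauchy–Schwarz inequality: for $p,q\in[0,1]$,

$$
\big(G(p)-G(q)\big)^2\le(p-q)\int_q^p\gamma^2\le2(p-q)\big(A(p)-A(q)\big)-\kappa(p-q)^2. \tag{4}
$$

If Itô's formula is applied to the square of a *primitive* of $u-v$, the Itô correction is the left side of (4) and the dissipation is the first term on the right. No derivative of a solution, or of $b,\sigma,\gamma$, appears.

The same proof gives more than [SY]:

- The coefficients may be discontinuous, and $\gamma$ may vanish or change sign.
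- Uniqueness holds among all $[0,1]$-valued solutions, with no monotonicity or moment condition.
- The convergence is quantitative (Corollary 5).

The proof occupies Sections 2–4. Part (a) is quoted from Bass–Pardoux [BP], as in [SY]. Otherwise we use only textbook probability and stochastic calculus. An appendix, not needed for Theorem 1, recovers the entropy characterization [SY, Theorem 1.9].

### Credit for the ingredients

Estimating a primitive is the one-dimensional form of the classical $H^{-1}$ method for porous medium equations; see Brezis–Crandall [BC]. Inequality (4) is a monotonicity condition in the spirit of Pardoux and of Krylov–Rozovskii [KR]. A related use of Cauchy–Schwarz, for the gradient of a single solution, occurs in [SY, Section 2, Step 3.2]. The summation by parts in Lemma 3 goes back to [J] and is also used in [SY]. Lemma 4 is the coupling of Yamada–Watanabe [YW].

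**Conventions.** Filtrations satisfy the usual conditions, and $[M,N]$ denotes quadratic covariation. Constants $C$ depend only on $T$, $\kappa$ and the sup norms of $b,\sigma,\gamma$. We put $K=\max(\|a\|_\infty,\|b\|_\infty,\|\gamma\|_\infty)$. Finally, $h^\varepsilon=h*\varphi_\varepsilon$, where $\varphi_\varepsilon=\varepsilon^{-1}\varphi(\cdot/\varepsilon)$ and $\varphi\in C_c^\infty(\mathbb R)$ is an even probability density.

## 2. The stability estimate

Let $\delta\ge0$. A continuous adapted $\mathcal U$-valued process $u$ is a *$\delta$-solution* if, for all $f\in C_c^\infty(\mathbb R)$,

$$
d\langle u_t,f\rangle=\big(\langle\mathsf A_t,f''\rangle+\langle\mathsf B_t,f'\rangle\big)\,dt+\langle\mathsf G_t,f'\rangle\,dW_t+dM^f_t, \tag{5}
$$

where:

- $\mathsf A,\mathsf B,\mathsf G$ are progressively measurable random fields, not depending on $f$, that are uniformly within $\delta$ of $A(u),\mathfrak B(u),G(u)$ respectively;
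- $M^f$ is a continuous martingale starting at $0$, with $[M^f,W]=0$ and $[M^f]_t\le\delta^2\|f\|_\infty^2\,t$.

A solution is a $\delta$-solution for every $\delta\ge0$.

Let $\rho(x)=\frac12e^{-|x|}$ and $\|h\|_\rho^2=\int h^2\rho\,dx$. For bounded $h$, let

$$
Ih(x)=\int_{\mathbb R}\Big(\int_y^xh\Big)\rho(y)\,dy.
$$

This is the primitive of $h$ with $\int (Ih)\rho=0$. It satisfies

$$
|Ih(x)|\le\min\big\{(1+|x|)\|h\|_\infty,\ \|h\|_{L^1}\big\}. \tag{6}
$$

Writing $\Delta p=p(x)-p(y)$, we have the usual covariance identity

$$
\iint_{y<x}\Delta p\,\Delta q\;\rho(x)\rho(y)\,dx\,dy=\int pq\rho-\int p\rho\int q\rho. \tag{7}
$$

**Lemma 2.** *Assume (H1). If $u,v$ are $\delta$-solutions with the same filtration and the same $W$, then*

$$
\sup_{t\le T}\mathbb E\|I(u_t-v_t)\|_\rho^2+\mathbb E\int_0^T\|u_t-v_t\|_\rho^2\,dt\le C\big(\mathbb E\|I(u_0-v_0)\|_\rho^2+\delta^2\big).
$$

*Proof.* Put $w=u-v$, $Z=Iw$ and $Z^{(\varepsilon)}=I(w^\varepsilon)$. Let $\alpha,\beta,g$ be the differences between the fields $\mathsf A,\mathsf B,\mathsf G$ of $u$ and those of $v$. All three are bounded.

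Fix $y<x$ and take $f=\mathbf 1_{[y,x]}*\varphi_\varepsilon$. Then $f\in C_c^\infty$ and $0\le f\le1$. For bounded $h$,

$$
\langle h,f\rangle=\int_y^xh^\varepsilon,\qquad\langle h,f'\rangle=-\Delta h^\varepsilon,\qquad\langle h,f''\rangle=\Delta(\partial_xh^\varepsilon).
$$

Subtracting the two equations (5) therefore gives the scalar equation

$$
d\,\Delta Z^{(\varepsilon)}=\Delta(\partial_x\alpha^\varepsilon-\beta^\varepsilon)\,dt-\Delta g^\varepsilon\,dW+dN,
$$

with $[N,W]=0$ and $[N]_t\le4\delta^2t$. Since $|\Delta Z^{(\varepsilon)}|\le x-y$, the stochastic integrals in Itô's formula for its square have mean zero. Hence

$$
\mathbb E(\Delta Z^{(\varepsilon)}_t)^2\le\mathbb E(\Delta Z^{(\varepsilon)}_0)^2+\mathbb E\int_0^t\Big(2\Delta Z^{(\varepsilon)}\,\Delta(\partial_x\alpha^\varepsilon-\beta^\varepsilon)+(\Delta g^\varepsilon)^2\Big)ds+4\delta^2t.
$$

Integrate over $y<x$ against $\rho(x)\rho(y)$. By (7) and $\int Z^{(\varepsilon)}\rho=0$,

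$$
\mathbb E\|Z^{(\varepsilon)}_t\|_\rho^2\le\mathbb E\|Z^{(\varepsilon)}_0\|_\rho^2+\mathbb E\int_0^t\!\!\int\Big(2Z^{(\varepsilon)}(\partial_x\alpha^\varepsilon-\beta^\varepsilon)+(g^\varepsilon)^2\Big)\rho\,dx\,ds+2\delta^2t.
$$

Since $|\rho'|=\rho$ a.e., integration by parts gives

$$
\int Z^{(\varepsilon)}\,\partial_x\alpha^\varepsilon\,\rho\le\int\big(-w^\varepsilon\alpha^\varepsilon+|Z^{(\varepsilon)}||\alpha^\varepsilon|\big)\rho.
$$

No derivatives remain, so we can let $\varepsilon\to0$. The mollified fields converge boundedly a.e., and $Z^{(\varepsilon)}\to Z$ pointwise with $|Z^{(\varepsilon)}|\le1+|x|$. Dominated convergence yields

$$
\mathbb E\|Z_t\|_\rho^2\le\mathbb E\|Z_0\|_\rho^2+\mathbb E\int_0^t\!\!\int\Big(g^2-2w\alpha+2|Z|(|\alpha|+|\beta|)\Big)\rho\,dx\,ds+2\delta^2t. \tag{8}
$$

By (4) and the definition of a $\delta$-solution,

$$
g^2-2w\alpha\le-\kappa w^2+4(K+1)\delta|w|+4\delta^2,\qquad|\alpha|+|\beta|\le2K|w|+4\delta.
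$$

By Young's inequality, the bracket in (8) is thus at most $-\frac\kappa2w^2+C(Z^2+\delta^2)$. Therefore

$$
\mathbb E\|Z_t\|_\rho^2+\frac\kappa2\,\mathbb E\int_0^t\|w_s\|_\rho^2\,ds\le\mathbb E\|Z_0\|_\rho^2+C\delta^2+C\int_0^t\mathbb E\|Z_s\|_\rho^2\,ds.
$$

The function $t\mapsto\mathbb E\|Z_t\|_\rho^2$ is bounded by (6), and Gronwall's lemma concludes the proof. ∎

## 3. The particle systems

**Lemma 3.** *Assume (H1). There are numbers $\delta_n\to0$ such that, for every weak solution of (1), $u^n$ is a $\delta_n$-solution driven by $W^n$.*

*Proof.* For $h\in\{a,b,\gamma\}$, with corresponding primitive $H\in\{A,\mathfrak B,G\}$, define

$$
H_n(k/n)=\frac1n\sum_{j=1}^kh(j/n),\qquad0\le k\le n.
$$

Set

$$
\delta_n=\frac{\|\sigma\|_\infty}{\sqrt n}+\max_{H,k}|H_n(k/n)-H(k/n)|.
$$

Each difference in the maximum is bounded by the gap between the upper and lower Darboux sums of $h$ on the grid of mesh $1/n$. So $\delta_n\to0$.

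We drop the index $n$ from $X$, $r$ and $B$. For $i\ne j$ we have $d[X^i-X^j]\ge2\kappa\,dt$. By the occupation times formula [RY, Corollary VI.1.6], $X^i-X^j$ therefore spends zero time at $0$. Thus the particles are distinct for a.e. $(t,\omega)$, and then

$$
H_n(u^n_t(x))=\frac1n\sum_ih(r^i_t)\mathbf 1_{\{X^i_t\le x\}}.
$$

Consequently, for $f\in C_c^\infty$,

$$
\langle H_n(u^n_t),f'\rangle=-\frac1n\sum_ih(r^i_t)f(X^i_t). \tag{9}
$$

Apply Itô's formula to $\langle u^n_t,f\rangle=\frac1n\sum_i\int_{X^i_t}^\infty f$:

$$
d\langle u^n,f\rangle=-\frac1n\sum_i\Big(a(r^i)f'(X^i)\,dt+f(X^i)\big(b(r^i)\,dt+\gamma(r^i)\,dW^n+\sigma(r^i)\,dB^i\big)\Big).
$$

By (9), used for $f$ and $f'$, this is (5) with the fields $A_n(u^n),\mathfrak B_n(u^n),G_n(u^n)$ and with

$$
M^f_t=-\frac1n\sum_i\int_0^t\sigma(r^i)f(X^i)\,dB^i.
$$

Independence of the Brownian motions gives $[M^f,W^n]=0$ and $[M^f]_t\le\|\sigma\|_\infty^2\|f\|_\infty^2\,t/n$. ∎

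To compare two systems by Lemma 2, we must drive them by the same common noise.

**Lemma 4.** *For each $j$ in a countable set, let $Y^j$ be a continuous adapted process with values in a Polish space, on a filtered probability space carrying a Brownian motion $(W^j,B^j)$ in $\mathbb R\times\mathbb R^{d_j}$, $d_j\ge0$. Then one filtered probability space carries adapted copies $(Y^j,B^j,W)$ of all the triples $(Y^j,B^j,W^j)$, with a single $W$, such that every $(W,B^j)$ is a Brownian motion for the common filtration.*

*Proof.* Draw $W$ from Wiener measure. Given $W$, draw the pairs $(Y^j,B^j)$ independently from their regular conditional laws given $W^j=W$. Each triple then has the correct law.

Fix $s$. Let $P^j=(Y^j,B^j)|_{[0,s]}$, and let a hat denote the process of increments after time $s$. For each $j$, the three objects $(P^j,W|_{[0,s]})$, $\widehat W$ and $\widehat B^j$ are independent, because this holds on the original space. So the conditional law of $(P^j,\widehat B^j)$ given $W$ is the product of a kernel depending only on $W|_{[0,s]}$ and a Wiener measure.

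Taking the product over $j$ shows that $(\widehat W,(\widehat B^j)_j)$ is independent of $(W|_{[0,s]},(P^j)_j)$. This is the Brownian property for the filtration generated by all the processes, and it persists under the usual augmentation. ∎

The validity of (1) or (3) depends only on the joint law of the solution and its driving Brownian motions. So the copies in Lemma 4 of solutions are again solutions.

## 4. Proof of Theorem 1

**(a)** Bass and Pardoux [BP, Theorem 2.1] proved the following. Suppose that $\mathbb R^n$ is partitioned into finitely many polyhedra, that the diffusion matrix is nonsingular and constant on each, and that the drift is bounded and measurable. Then the martingale problem is well posed.

In (1), the drift is bounded. The diffusion matrix has entries $\sigma(r^i)^2\mathbf 1_{\{i=j\}}+\gamma(r^i)\gamma(r^j)$. It is at least $\kappa$ times the identity and depends only on the ordering of the coordinates. So their theorem applies.

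**(b)** Let $u,v$ be solutions with the same filtration, Brownian motion and initial value. Lemma 2 with $\delta=0$ gives $u_t=v_t$ for a.e. $(t,\omega)$. By continuity, $u$ and $v$ are indistinguishable.

Given two solutions on different spaces with the same deterministic initial value, couple them by Lemma 4. The copies coincide, so the laws agree.

**(c)** By Lemma 4, we may realize all the systems (1) on one filtered space with $W^n=W$. We show that $(\nu^n)$ is Cauchy in probability in $C([0,T];\mathcal P_1)$.

By (6), (H2) and bounded convergence, $\mathbb E\|I(u^n_0-u^m_0)\|_\rho^2\to0$ as $n,m\to\infty$. Lemmas 2 and 3 therefore give

$$
\lim_{n,m\to\infty}\mathbb E\int_0^T\|u^n_t-u^m_t\|_\rho^2\,dt=0. \tag{10}
$$

To pass to the uniform $\mathcal W_1$ distance, we bound time increments and tails.

*Time increments.* The coefficients are bounded, so the Burkholder–Davis–Gundy inequality gives $\mathbb E|X^{n,i}_t-X^{n,i}_s|^6\le C|t-s|^3$. Define $R_n\ge0$ by

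$$
R_n^2=\frac1n\sum_i\sup_{s\ne t}\frac{|X^{n,i}_t-X^{n,i}_s|^2}{|t-s|^{1/2}}.
$$

Kolmogorov's continuity estimate [RY, Theorem I.2.1] gives $\mathbb ER_n^2\le C$. Moreover,

$$
\mathcal W_1(\nu^n_t,\nu^n_s)\le\frac1n\sum_i|X^{n,i}_t-X^{n,i}_s|\le R_n|t-s|^{1/4}.
$$

*Tails.* For $L>0$ and $\mu\in\mathcal P_1$, put

$$
\tau_L(\mu)=\int(|x|-L)_+\,\mu(dx)=\int_{|x|>L}|F_\mu-\mathbf 1_{[0,\infty)}|\,dx.
$$

The inequality $(|x+y|-2L)_+\le(|x|-L)_++y^2/L$ gives

$$
\sup_t\tau_{2L}(\nu^n_t)\le\theta_{n,L}:=\tau_L(\nu^0)+\mathcal W_1(\nu^n_0,\nu^0)+\sqrt T\,R_n^2/L.
$$

*The Cauchy property.* Let $D_{n,m}=\sup_t\mathcal W_1(\nu^n_t,\nu^m_t)$ and $0<h\le T$. Compare each time $t$ with the times $s$ in a subinterval of $[0,T]$ of length $h$ containing $t$, and average over $s$. The two bounds above give

$$
D_{n,m}\le(R_n+R_m)h^{1/4}+\theta_{n,L}+\theta_{m,L}+\frac1h\int_0^T\!\!\int_{-2L}^{2L}|u^n_s-u^m_s|\,dx\,ds.
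$$

By (10) and (H2),

$$
\limsup_{n,m\to\infty}\mathbb E[1\wedge D_{n,m}]\le Ch^{1/4}+2\tau_L(\nu^0)+C/L.
$$

The right side tends to $0$ as $h\to0$ and $L\to\infty$. Since $C([0,T];\mathcal P_1)$ is complete, $\nu^n$ converges in probability, hence in distribution, to a limit $\nu$. This limit is adapted, and $\nu_0=\nu^0$.

*The limit equation.* Let $u_t=F_{\nu_t}$ and $f\in C_c^\infty$. Then

$$
\sup_t|\langle G_n(u^n_t)-G(u_t),f'\rangle|\le\delta_n\|f'\|_{L^1}+K\|f'\|_\infty\sup_t\mathcal W_1(\nu^n_t,\nu_t)\longrightarrow0
$$

in probability. The same argument applies to $\langle u^n_t,f\rangle$ and to the two drift integrands. Thus the Lebesgue and Itô integrals in equation (5) for $u^n$ converge in probability. The remaining martingale has second moment at most $\delta_n^2\|f\|_\infty^2T\to0$. Hence $u$ satisfies (3), and Theorem 1 is proved. ∎

**Corollary 5.** *Under (H1) and (H2), in the coupling above,*

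$$
\mathbb E\int_0^T\!\!\int_{\mathbb R}|u^n_t-u_t|^2e^{-|x|}\,dx\,dt\le C\big(\mathbb E\|I(u^n_0-u_0)\|_\rho^2+\delta_n^2\big).
$$

*The right side is $O(1/n)$ if $b,\sigma,\gamma$ are $\frac12$-Hölder and the initial positions are i.i.d. with law $\nu^0$.*

*Proof.* The inequality is Lemma 2 for $u^n$ and $u$. For $\frac12$-Hölder coefficients, $\delta_n=O(n^{-1/2})$. For i.i.d. initial positions, $\int_y^x(u^n_0-u_0)$ is centered and has variance at most $(x-y)^2/(4n)$. By (7), $\mathbb E\|I(u^n_0-u_0)\|_\rho^2\le1/(2n)$. ∎

## Appendix. The entropy formulation

Nothing above depends on this appendix. It shows that the intermediate result [SY, Theorem 1.9], which is of independent interest, can also be recovered briefly. The regularity statement follows from Lemma 2. The last step is a condensed form of the Itô computation in [SY].

Assume that $b,\gamma\in C^1$, that $\gamma>0$, and that $\sigma$ is continuous and positive. Let $\nu$ be a continuous adapted $\mathcal P_1$-valued process with deterministic $\nu_0$, and let $u_t=F_{\nu_t}$. Suppose that, for $f\in C_c^\infty$, the processes

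$$
N^f_t=\langle u_t-u_0,f\rangle-\int_0^t\big(\langle A(u),f''\rangle+\langle\mathfrak B(u),f'\rangle\big)ds
$$

are martingales with $d[N^f,N^{\tilde f}]=V^fV^{\tilde f}dt$, where $V^f=\langle G(u),f'\rangle$. This is what the martingale problem of [SY] gives for linear and quadratic test functionals.

**Proposition 6.** *There is a Brownian motion $W$ on the same filtered space for which (3) holds. Almost surely, $\partial_xu\in L^2([0,T]\times\mathbb R)$, $u_t$ is absolutely continuous for a.e. $t$, and $u$ is a pathwise entropy solution in the sense of [SY, Definition 1.6], with zero entropy defect measure.*

*Proof. The Brownian motion.* Take $\chi\in C_c^\infty$ with $\chi(0)=1$, and set $f_k=-\chi(\cdot/k)/G(1)$. Then

$$
V^{f_k}_t=G(1)^{-1}\int\chi(x/k)\,d_xG(u_t(x))\longrightarrow1
$$

boundedly. So $N^{f_k}$ converges in $L^2$ to a continuous martingale $W$ with $[W]_t=t$ and $d[N^f,W]=V^fdt$. By Lévy's theorem, $W$ is a Brownian motion. The martingale $N^f-\int V^fdW$ has zero quadratic variation, which proves (3).

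*Regularity.* For $h>0$, the function $w_0=u_0(\cdot+h)-u_0$ is nonnegative and has integral $h$. Hence, for $y<x$,

$$
\int_{\mathbb R}\Big(\int_{y+c}^{x+c}w_0\Big)^2dc\le h^2(x-y).
$$

Apply Lemma 2 to the solutions $u(\cdot+c+h)$ and $u(\cdot+c)$, and integrate over $c\in\mathbb R$. Using (7), we get

$$
\mathbb E\int_0^T\|u_t(\cdot+h)-u_t\|_{L^2(\mathbb R)}^2\,dt\le Ch^2.
$$

By Fatou's lemma, almost surely the difference quotients are bounded in $L^2([0,T]\times\mathbb R)$ along some sequence $h\to0$. So $\partial_xu\in L^2([0,T]\times\mathbb R)$, and $u_t$ is absolutely continuous for a.e. $t$.

*The entropy identities.* In this step a prime denotes $\partial_x$. For $\varrho\in C_c^\infty(\mathbb R^2)$, put

$$
\psi_t(\xi,x)=\varrho\big(x-b(\xi)t-\gamma(\xi)W_t,\ \xi\big),\qquad
\Lambda_t(p)=\int_{\mathbb R}\int_0^{u_t(x)}p(\xi,x)\,d\xi\,dx.
$$

In integrals over $x$ alone, functions of $\xi$ are evaluated at $\xi=u_t(x)$. The definition in [SY] requires boundedness, $L^1$-continuity in time and $\sigma(u)u'\in L^2$, all of which we have. With zero defect measure, its two remaining requirements are

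$$
\Lambda(\sigma\psi')=-\int\sigma\psi u'\,dx\quad\text{for a.e. }t, \tag{11}
$$

$$
d\Lambda(\psi)=\frac12\Big(\Lambda(\sigma^2\psi'')-\int\sigma^2\,\partial_\xi\psi\,(u')^2\,dx\Big)dt. \tag{12}
$$

Suppose that $u_t$ is absolutely continuous and that $p,p'$ are continuous with compact support in $[0,1]\times\mathbb R$. The derivative of $x\mapsto\int_0^{u_t(x)}p(\xi,x)\,d\xi$ integrates to zero, so

$$
\Lambda(p')=-\int pu'\,dx. \tag{13}
$$

Taking $p=\sigma\psi$ gives (11).

For (12), stop when $|W|$ reaches a given level, so that $\psi$ has a fixed compact support. By (3),

$$
du^\varepsilon=\big((A(u)^\varepsilon)''-(\mathfrak B(u)^\varepsilon)'\big)dt-(G(u)^\varepsilon)'\,dW.
$$

Apply Itô's formula to $\int_0^{u^\varepsilon_t(x)}\psi_t(\xi,x)\,d\xi$, which is a $C^2$ function of $(t,u^\varepsilon_t(x),W_t)$. Integrate in $x$ using the stochastic Fubini theorem, and integrate the $A$-term by parts once.

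Each term is now a bounded, compactly supported factor that converges a.e. as $\varepsilon\to0$, multiplied by at most two of

$$
(u^\varepsilon)',\quad(A(u)^\varepsilon)',\quad(\mathfrak B(u)^\varepsilon)',\quad(G(u)^\varepsilon)'.
$$

The $dW$-terms contain at most one of them. Almost surely, these four functions converge in $L^2([0,T]\times\mathbb R)$ to $u'$, $a(u)u'$, $b(u)u'$ and $\gamma(u)u'$. So the Lebesgue integrals converge almost surely and the Itô integrals converge in probability. The limit is

$$
\begin{aligned}
d\Lambda(\psi)={}&-\Big(\Lambda(\gamma\psi')+\int\gamma\psi u'\,dx\Big)dW-\Big(\Lambda(b\psi')+\int b\psi u'\,dx\Big)dt\\
&+\Big(\tfrac12\Lambda(\gamma^2\psi'')+\int(\gamma^2-a)\psi'u'\,dx\Big)dt\\
&+\Big(\int(\tfrac12\gamma^2-a)\,\partial_\xi\psi\,(u')^2\,dx\Big)dt.
\end{aligned}
$$

By (13), the first two brackets vanish and the third equals $\Lambda((a-\frac12\gamma^2)\psi'')$. Since $a-\frac12\gamma^2=\frac12\sigma^2$, this is (12).

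Finally, let the stopping level tend to infinity. Both sides of the integrated form of (12) are continuous in $t$, and continuous in $\varrho$ for the $C^2$ norm on each fixed compact support. By separability, one null set serves for all $t$ and $\varrho$. ∎
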